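\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathrm{Ext}}\nolimits}
\newcommand{\coker}{\mathop{\mathrm{coker}}\nolimits}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }

\title{General Points on Arithmetically Cohen--Macaulay\\
Varieties of Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the number of general points through which one can pass an
integral arithmetically Cohen--Macaulay subscheme of codimension~2 in $\PP^n$
with given Hilbert function. The answer holds for every Hilbert function, for
every $n\ge 3$, and in every characteristic. It is the number predicted by
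counting parameters, unless a smaller bound is imposed by the hypersurface of
least degree containing the subscheme, and then it equals that bound. For $n=3$
this solves Perrin's problem for all arithmetically Cohen--Macaulay families of
integral space curves.
\end{abstract}

Given a family of subvarieties of projective space, through how many general
points can one of its members be made to pass? For curves in $\PP^3$ this
problem is the subject of Perrin's memoir \cite{P}. He related it to a
stability condition on the space of sections of the normal bundle, and solved
it for a number of families, including arithmetically Cohen--Macaulay (ACM)
curves of small degree. The condition $H^0(\cN_C(-2))=0$ of Ellingsrud and
Hirschowitz \cite{EH} ensures that a curve of degree $d$ can be moved through
$2d$ general points. It holds for general ACM curves with a linear resolution
(see \cite{KM}). For Brill--Noether curves the problem has been solved
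completely by Larson and Vogt \cite{LV}, after \cite{ALY} and \cite{V}. Only
finitely many families of ACM space curves are of that kind, since their genus
grows at least like $d^{3/2}$. In higher dimension there are results for
varieties of minimal degree \cite{L}, for Del Pezzo surfaces and complete
intersections of hypersurfaces of equal degree \cite{LP}, and for certain
Veronese varieties \cite{S}.

Here we solve the problem for all integral ACM subschemes $X$ of
codimension~$2$ in $\PP^n$. Let $\delta$ be the dimension of the Hilbert scheme
at $X$, and let $s$ be the least degree of a hypersurface containing $X$. We
show that the number of general points is
\[
\min\left\{\,\lfloor\delta/2\rfloor,\ \ \delta-h^0(\omega_X(n+1-s))\,\right\}.
\]
Both terms can be read off from the Hilbert function. The first is the naive
count, and it is the answer whenever $X$ lies on two different hypersurfaces of
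degree $s$. The second arises because $X$ can move by linear equivalence on a
hypersurface of degree $s$.

The proof uses no degeneration. If the naive count fails, then, as in
\cite{P}, some subbundle of rank one of the normal bundle contains more than
half of the sections. We compare these subbundles for two varieties with the
same hyperplane section. Two subspaces of more than half the dimension must
meet, and this forces the two subbundles to agree along the hyperplane. It
follows that the fibre of the subbundle at a point $p$ depends only on the
value at $p$ of the Hilbert--Burch matrix of $X$. A single row operation then
identifies it. The plan of showing that a distinguished subbundle is
independent of parameters is borrowed from the Grauert--M\"ulich theorem
\cite[Ch.~II]{OSS}.

\section{Basic Facts and the Question}

Let $k$ be an algebraically closed field of any characteristic, let $n\ge 3$,
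and let $R=k[x_0,\dots,x_n]$. We write $r(e)=\dim R_e$, so that $r(e)=0$ for
$e<0$. The word ``general'' always refers to a dense Zariski open subset of an
irreducible parameter space. To evaluate forms at a point of $\PP^n$ we choose
a coordinate vector for it. Nothing below depends on that choice.

A subscheme $X\subseteq\PP^n$ with homogeneous ideal $I$ is {\em ACM} if $R/I$
is a Cohen--Macaulay ring. If $X$ has codimension $2$, the Hilbert--Burch
theorem \cite[20.15]{Eis} gives a resolution
\[
0\longrightarrow F=\bigoplus_{j=1}^{t}R(-b_j)
\stackrel{\varphi}{\longrightarrow}
G=\bigoplus_{i=1}^{t+1}R(-a_i)
\stackrel{f}{\longrightarrow} I\longrightarrow 0,
\]
where $f=(f_1,\dots,f_{t+1})$ is the row of signed maximal minors of the
$(t+1)\times t$ matrix $\varphi$, and $\sum a_i=\sum b_j$. We take
$a_1\le\dots\le a_{t+1}$ and $b_1\le\dots\le b_t$. By a theorem of Ellingsrud
\cite{E}, the ACM subschemes of codimension $2$ with the same Hilbert function
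as $X$ form a smooth irreducible open subset $H$ of the Hilbert scheme, of
dimension
\[
\delta=1+\sum_{i,j}r(b_j-a_i)+\sum_{i,j}r(a_i-b_j)
-\sum_{i,i'}r(a_i-a_{i'})-\sum_{j,j'}r(b_j-b_{j'}).
\]
{\em We assume throughout that $H$ contains an integral scheme.} Its general
member is then integral.

\head{Question 1.1.} {\em For which $m$ and $q$ is there a member of $H$ that
passes through $m$ general points and meets $q$ general lines?}

\bigskip
We first normalize the resolution. Let $E=\Hom_R(F,G)$, a graded free
$R$-module, and let $A=E_0$ be the vector space of all matrices with the given
degrees. The matrices whose maximal minors generate an ideal of height $2$ form
an open subset of $A$, which maps to $H$ by $\varphi\mapsto X_\varphi$. If
$a_i=b_j$, a general matrix has a nonzero constant in position $(i,j)$, and
after row and column operations we can delete its row and column. So we may and
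do assume that $a_i\ne b_j$ for all $i,j$. All these resolutions are then
minimal, and $s=a_1$ is the least degree of a hypersurface containing
$X_\varphi$.

Let $N=\Hom_R(I,R/I)$. Since $R/I$ has depth at least $2$, the tangent space to
$H$ at $X$ is $N_0$. For $u\in E$, let $D_uf$ be the coefficient of $\epsilon$
in the row of signed maximal minors of $\varphi+\epsilon u$.

Let $U\subseteq X$ be the open set where $\varphi$ has rank $t-1$. It contains
the smooth locus of $X$. On $U$, the kernel $\cK$ of $\varphi$ is a line bundle
and the cokernel $\cQ$ is a bundle of rank $2$. We put
\[
\cN={\mathcal H}om(\cK,\cQ),\qquad
\cN_p=\Hom(\ker\varphi(p),\coker\varphi(p)).
\]
Near $\varphi(p)$ the matrices of rank less than $t$ form a smooth variety of
codimension $2$, with normal space $\cN_p$. Thus $\cN$ is the normal bundle of
$X$ on $U$. A matrix $u\in E_e$ induces a section $\bar u$ of $\cN(e)$. We
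write $\bar e_i$ for the image in $\cQ$ of the $i$-th basis vector of $G$.

The following description of $N$ is standard.

\head{Lemma 1.2.} a) {\em The assignment $f_i\mapsto D_uf_i$ defines an element
$\nu(u)\in N$, and $\nu:E\to N$ is a surjection of graded modules.}

b) {\em Let $u\in E_e$ and $p\in U$. The forms $D_uf_i$ all vanish at $p$ if
and only if $\bar u(p)=0$.}

\head{Proof.} a) Differentiating $f\varphi=0$ gives $(D_uf)\varphi=-fu$, which
is zero modulo $I$. So $\nu(u)$ is well defined. Given $h\in N$, lift the
$h(f_i)$ to a row $g$ with entries in $R$. Then $g\varphi$ is zero modulo $I$,
so $g\varphi=-fu$ for some $u\in E$. Hence $(g-D_uf)\varphi=0$. Since
$\Hom(I,R)=R$, the row $g-D_uf$ is a multiple of $f$, and $h=\nu(u)$.

b) Let $v$ span $\ker\varphi(p)$. By putting $\varphi(p)$ in diagonal form, one
sees that for any column $y$, the coefficient of $\epsilon$ in
$\det(y\,|\,\varphi(p)+\epsilon u(p))$ is $\bar y\wedge\overline{u(p)v}$, for a
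suitable identification $\bigwedge^2\cQ_p\cong k$. This vanishes for all $y$
exactly when $u(p)v$ is zero in $\cQ_p$.

\bigskip
In degree $0$, the map $\nu$ is the differential of $\varphi\mapsto X_\varphi$,
up to sign. So the latter map is smooth, and a general $\varphi\in A$ gives a
general member of $H$. From now on $X=X_\varphi$ is integral. By (1.2) we may
then identify $N_e$ with the space of sections $\bar u$ of $\cN(e)$, for
$u\in E_e$.

\head{Lemma 1.3.} {\em Let $\ell\notin I$ be a linear form such that
$Y=X\cap\{\ell=0\}$ is generically reduced, and let $Y'\subseteq U$ be a dense
open subset of $Y$. An element of $N_e$ vanishes at all points of $Y'$ if and
only if it lies in $\ell N_{e-1}$.}

\head{Proof.} The ring $R/(I,\ell)$ is Cohen--Macaulay and generically reduced,
hence reduced. If $h\in N_e$ vanishes on $Y'$, then by (1.2b) it maps $I$ into
$\ell(R/I)$. Dividing by the nonzerodivisor $\ell$ gives an element of
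$N_{e-1}$. The converse is clear.

\bigskip
We also need a familiar consequence of integrality (cf.\ \cite{GP}).

\head{Lemma 1.4.} {\em We have $b_j>a_{j+2}$ for $1\le j\le t-1$, and
$b_t>a_{t+1}$.}

\head{Proof.} Suppose $b_j<a_{j+2}$. Then the first $j$ columns of $\varphi$
vanish below row $j+1$. The maximal minors of the remaining $(j+1)\times j$
block generate a proper ideal of height at most $2$, which contains $I$. As $I$
is prime of height $2$, the two ideals are equal. So $I$ has $j+1\le t$
generators, contradicting minimality. The last inequality follows from the case
$j=t-1$ if $t\ge2$, and from $b_1=a_1+a_2$ if $t=1$.

\section{The Hypersurface of Least Degree}

In this section we find the upper bound in Question 1.1. Put
\[
\sigma=\sum_j r(b_j-s)-\sum_i r(a_i-s).
\]
The module $M=\Ext^2(R/I,R)$ has the resolution
$0\to R\to G^\vee\to F^\vee\to M\to0$. It is Cohen--Macaulay of dimension
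$n-1\ge2$, and its associated sheaf is $\omega_X(n+1)$. Thus
\[
\sigma=\dim M_{-s}=h^0(\omega_X(n+1-s)).
\]

Let $\varphi^\flat$ be the square matrix obtained by deleting the first row of
$\varphi$. Its determinant $\pm f_1$ defines a hypersurface of degree $s$
containing $X$. Let $Z\subseteq X$ be the set where $\varphi^\flat$ has rank at
most $t-2$.

\head{Lemma 2.1.} {\em For general $\varphi$, the set $Z$ has codimension at
least $4$ in $\PP^n$. In particular, it is empty if $n=3$.}

\head{Proof.} We may assume $t\ge2$. It is enough to show, for each fixed $p$,
that the condition $p\in Z$ has codimension at least $4$ in $A$. As $\varphi$
varies, $\varphi^\flat(p)$ runs through a coordinate subspace of the space of
$t\times t$ matrices. By (1.4), the entries of its $i$-th row in the columns
$j\ge i-1$ are unrestricted.

A $2$-dimensional subspace $K\subseteq k^t$ has an echelon basis whose last
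nonzero coordinates are in positions $\alpha<\beta$. For given $\alpha,\beta$
these subspaces form a family of dimension $\alpha+\beta-3$. To annihilate $K$
is two independent conditions on each row $i\le\alpha+1$, and at least one
condition on each row with $\alpha+1<i\le\beta$. This makes at least
$\alpha+\beta+1$ conditions in all, which exceeds $\alpha+\beta-3$ by $4$.

\bigskip
By a {\em line field} we mean a one-dimensional subspace $L$ of the generic
fibre of $\cN$. It defines a subbundle on a dense open set, whose fibre at $p$
we denote by $L(p)$. If $V$ is a space of sections of $\cN(e)$, we write $V(L)$
for the subspace of sections lying generically in $L\otimes\cO(e)$.

If $p\in X-Z$, then $\varphi(p)$ and $\varphi^\flat(p)$ both have rank $t-1$,
so they have the same kernel. This means that $\bar e_1(p)\ne0$. Hence
$\bar e_1$ spans a subbundle $\cO(-s)$ of $\cQ$ on $X-Z$, and we get a line
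field
\[
L_1={\mathcal H}om(\cK,\cO(-s))\subseteq\cN.
\]
Geometrically, $L_1$ is the normal bundle of $X$ in the hypersurface $f_1=0$.

\head{Proposition 2.2.} {\em Let $\varphi$ be general, and let $A_1\subseteq A$
be the space of matrices that vanish outside the first row. Then
$N_0(L_1)=\nu(A_1)$, and this space has dimension $\sigma$.}

\head{Proof.} On $U$ we have $\widetilde M=\cK^\vee$, so
$L_1\cong\widetilde M(-s)$ on $X-Z$. By (2.1), the cone over $Z$, including the
vertex, has codimension at least $2$ in the cone over $X$. Since $M$ is
Cohen--Macaulay, it follows that $H^0(X-Z,L_1)=M_{-s}$. Now
$A_1=(F^\vee)_{-s}$, and the map $u\mapsto\bar u$ on $A_1$ is the natural
surjection $(F^\vee)_{-s}\to M_{-s}$. So the inclusions
$\nu(A_1)\subseteq N_0(L_1)\subseteq H^0(X-Z,L_1)$ are equalities.

\head{Corollary 2.3.} {\em If $\dim I_s\ge2$, then $2\sigma\le\delta$.}

\head{Proof.} In this case $a_1=a_2$, so the second row gives another line
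field $L_2$ with $\dim N_0(L_2)=\sigma$. Consider the minor of $\varphi$
obtained by deleting the first two rows and the last column. By (1.4) it is
nonzero for general $\varphi$, and its degree $a_1+a_2-b_t$ is less than $s$.
So it does not vanish on $X$, and $\bar e_1,\bar e_2$ are independent at a
general point. Therefore $N_0(L_1)\cap N_0(L_2)=0$.

\head{Proposition 2.4.} {\em If a member of $H$ passes through $m$ general
points and meets $q$ general lines, then $2m+q\le\delta$ and
$m\le\delta-\sigma$.}

\head{Proof.} For each $X\in H$, the points of $X$ have codimension $2$ in
$\PP^n$, and the lines meeting $X$ have codimension $1$ in the Grassmannian.
This gives the first inequality.

For the second, let $J\subseteq H\times(\PP^n)^m$ be the $m$-th fibre power of
the universal family. It is flat over $H$ with irreducible general fibre, so it
is irreducible, of dimension $\delta+m(n-2)$. By hypothesis it dominates
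$(\PP^n)^m$. So if $(X_\varphi,p_1,\dots,p_m)$ is a general point of $J$, the
members of $H$ through $p_1,\dots,p_m$ form a family of dimension $\delta-2m$.

Let $v_i$ span $\ker\varphi(p_i)$. The matrices $u\in A_1$ with $u(p_i)v_i=0$
for all $i$ form a subspace $A_1'$ of codimension at most $m$. For $u$ in a
neighborhood of $0$ in $A_1'$, the scheme $X_{\varphi+u}$ belongs to $H$ and
contains the $p_i$. By (2.2), the differential of $u\mapsto X_{\varphi+u}$ on
$A_1'$ has rank at least $\sigma-m$. Hence $\delta-2m\ge\sigma-m$.

\section{Sections of the Normal Bundle}

Now we show that there are no other obstructions. The first step is essentially
Perrin's criterion of $h^0$-semistability \cite{P}. We give a proof, in the
form we need, for a variety of any dimension.

\head{Lemma 3.1.} {\em Let $\cN$ be a bundle of rank $2$ on an integral variety
$U$, and let $V$ be a space of sections of dimension $\delta$. Let $\mu$ be the
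largest integer for which the open set
\[
\Omega=\Big\{D=(p_1,\dots,p_\mu)\in U^\mu\ :\
V\to\bigoplus\cN_{p_i}\mbox{ is surjective}\Big\}
\]
is nonempty. For $D\in\Omega$ let $W_D$ be the kernel of this map. If
$\delta-2\mu\ge2$, then all the spaces $W_D$ generically span one and the same
line field $L$, and $\dim V(L)=\delta-\mu$.}

\head{Proof.} By the maximality of $\mu$, the image of $W_D$ in each fibre
$\cN_p$ has dimension at most $1$. So $W_D$ spans a line field $L_D$.

Suppose $D,D'\in\Omega$ differ in just one coordinate, and let $p'$ be that
coordinate of $D'$. Since $\dim W_D\ge2$, some nonzero element of $W_D$
vanishes at $p'$. It then lies in $W_{D'}$, so $L_D=L_{D'}$. Now let
$D,D'\in\Omega$ be arbitrary. For general $D''$, every tuple obtained by
replacing some coordinates of $D$ or of $D'$ by the corresponding ones of $D''$
lies in $\Omega$. Changing one coordinate at a time, we find
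$L_D=L_{D''}=L_{D'}$. Call this line field $L$.

Finally, choose $p_1,\dots,p_\mu$ successively and generally. A general point
imposes exactly one condition on any nonzero subspace of $V(L)$. The elements
of $V(L)$ vanishing at all the $p_i$ form the nonzero space $W_D$. Hence
$\dim V(L)=\mu+\dim W_D=\delta-\mu$.

\bigskip
Here is the main point of the paper.

\head{Proposition 3.2.} {\em Let $\varphi\in A$ be general, and apply $(3.1)$
to $V=N_0$. If $\delta-2\mu\ge2$, then $L=L_1$.}

\head{Proof.} Let $A^\circ\subseteq A$ be a dense open set on which $X_\varphi$
is integral and (2.1) holds. Let $\cU$ be the set of pairs $(\varphi,p)$ with
$\varphi\in A^\circ$ and $\varphi(p)$ of rank $t-1$. It is flat over $A^\circ$
with integral fibres, hence irreducible. Since flat maps are open, $\mu$ takes
its maximum value on an open subset of $A^\circ$. Shrinking $A^\circ$, we may
assume that $\mu$ is constant. We suppose $\delta-2\mu\ge2$, so that each
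$\varphi\in A^\circ$ has a line field $L_\varphi$.

Let $\cU^\circ$ be the set of $(\varphi,p)\in\cU$ such that some section in
some $W_D$ is nonzero at $p$. For such a pair, $L_\varphi(p)$ is defined, and
is spanned by the value of that section. In the $(\mu+1)$-st fibre power of
$\cU$, the triples $(\varphi,D,p)$ for which evaluation has rank $2\mu$ at $D$
and rank greater than $2\mu$ at $(D,p)$ form an open set. Its image is
$\cU^\circ$, which is therefore open, and which meets every fibre over
$A^\circ$. By Chevalley's theorem, the set of $(\varphi,p,x)$ with
$(\varphi,p)\in\cU^\circ$ and $x\in L_\varphi(p)$ is constructible.
Consequently the numbers
\[
n_e=\dim N_e,\qquad l_e=\dim N_e(L_\varphi)
\]
are constructible functions of $\varphi$. They vanish for $e\ll0$, where
$E_e=0$. Shrinking $A^\circ$ again, we may assume they are constant for all
$e\le0$. By (3.1) we have $2l_0=2(\delta-\mu)>\delta=n_0$. So we can fix an
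$e\le0$ with
\begin{equation}
2(l_e-l_{e-1})>n_e-n_{e-1}.\tag{$*$}
\end{equation}

{\bf Step 1.} {\em We compare two varieties with the same hyperplane section.}
Let $P$ be the set of $(\varphi,p,\ell,\psi)$ with
\[
(\varphi,p)\in\cU^\circ,\quad \ell\in R_1,\quad \ell(p)=0,\quad
\psi\in E_{-1},\quad (\varphi+\ell\psi,p)\in\cU^\circ.
\]
It is an open subset of a vector bundle over $\cU^\circ$, nonempty because we
can take $\psi=0$. So $P$ is irreducible. We claim that
\[
L_{\varphi+\ell\psi}(p)=L_\varphi(p)\quad\mbox{at a general point of }P.
\]
Both sides lie in the same space $\cN_p$, because the two matrices have the
same value at $p$.

Take a general triple $(\varphi,\ell,\psi)\in A\times R_1\times E_{-1}$, and
put $\varphi'=\varphi+\ell\psi$. Then $X_\varphi$ and $X_{\varphi'}$ meet the
hyperplane $\ell=0$ in the same scheme $Y$, of pure dimension $n-3$. Each of
the pairs $(\varphi,\ell)$ and $(\varphi',\ell)$ is general. So $Y$ is
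generically reduced by Bertini's theorem, and the fibre $Y'$ of $P$ over our
triple is a dense open subset of $Y$.

Since $\varphi$ and $\varphi'$ agree on $Y'$, they define the same bundle
$\cN|_{Y'}$ and the same map
\[
E_e\longrightarrow H^0(Y',\cN(e)|_{Y'}).
\]
Let $\Gamma$ be its image. By (1.3) we have $\Gamma\cong N_e/\ell N_{e-1}$,
which has dimension $n_e-n_{e-1}$. Clearly
$N_e(L_\varphi)\cap\ell N_{e-1}=\ell N_{e-1}(L_\varphi)$. So the sections lying
in $L_\varphi$ restrict to a subspace of $\Gamma$ of dimension $l_e-l_{e-1}$.
The same holds for $\varphi'$. By $(*)$, these two subspaces have a nonzero
element in common. This element is nonzero on a nonempty open subset of $Y'$,
and there $L_\varphi(p)=L_{\varphi'}(p)$.

Thus the constructible subset of $P$ on which equality holds meets the general
fibre of $P\to A\times R_1\times E_{-1}$ in a set of full dimension. As $P$ is
irreducible, this subset contains a dense open set, which proves the claim.
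(Note that $Y$ itself need not be irreducible.)

{\bf Step 2.} {\em The line $L_\varphi(p)$ depends only on $p$ and
$\varphi(p)$.} Consider the vector bundle over $\cU^\circ$ consisting of the
triples $(\varphi,p,\theta)$ with $\theta\in A$ and $\theta(p)=0$. The ideal of
$p$ is generated by $n$ linear forms, so every such $\theta$ can be written
\[
\theta=\ell_1\psi_1+\dots+\ell_n\psi_n,\qquad \ell_i\in R_1,\quad
\ell_i(p)=0,\quad\psi_i\in E_{-1}.
\]
Choose $(\varphi,p,\ell_1,\psi_1,\dots,\ell_n,\psi_n)$ generally. Then for each
$i$ the quadruple
\[
\Big(\varphi+\sum_{h<i}\ell_h\psi_h,\ p,\ \ell_i,\ \psi_i\Big)
\]
is a general point of $P$. Indeed, the rational map to $P$ so defined is
dominant, as one sees by setting $\psi_h=0$ for $h<i$. Applying Step~1 $n$
times, we get $L_{\varphi+\theta}(p)=L_\varphi(p)$ for general
$(\varphi,p,\theta)$.

So there is a dense open set $\cU'\subseteq\cU^\circ$ such that for each
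$(\varphi,p)\in\cU'$ this equality holds for general $\theta$ vanishing at $p$.
Suppose $(\varphi,p)$ and $(\varphi',p)$ both lie in $\cU'$, and
$\varphi(p)=\varphi'(p)$. Comparing each with a general matrix having the same
value at $p$, we conclude that $L_\varphi(p)=L_{\varphi'}(p)$.

{\bf Step 3.} {\em We identify the line.} Let $(\varphi,p)\in\cU'$ with
$p\notin Z$, so that $\bar e_1(p)\ne0$. Choose a linear form $w$ on $\cQ_p$
whose kernel is spanned by $\bar e_1(p)$. We regard $w$ as a row vector with
$w\varphi(p)=0$ and $w_1=0$. For $i\ge2$ we have $a_i\ge a_1$, so there is a
form $g_i$ of degree $a_i-a_1$ with $g_i(p)=w_i$. For $c\in k$, let $\gamma_c$
be the automorphism of $G$ that adds $c\sum_{i\ge2}g_i\cdot(\mbox{row }i)$ to
the first row, and put $\varphi_c=\gamma_c\varphi$. Then $\varphi_c$ defines
the same scheme as $\varphi$, and $\varphi_c(p)=\varphi(p)$. Since
$\varphi_0=\varphi$, we can choose $c\ne0$ with $(\varphi_c,p)\in\cU'$.

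The automorphism $\gamma_c$ induces an isomorphism from the bundle $\cN$ of
$\varphi$ to that of $\varphi_c$. It takes the section defined by $u\in A$ to
the section defined by $\gamma_cu$. By the description of $L$ in (3.1), it
therefore takes $L_\varphi$ to $L_{\varphi_c}$. On the other hand,
$L_{\varphi_c}(p)=L_\varphi(p)$ by Step~2. So $L_\varphi(p)$, regarded as a
line in $\cQ_p$, is invariant under the map induced by $\gamma_c$, which is
\[
x\longmapsto x+c\,w(x)\,\bar e_1(p).
\]
The only line invariant under this transvection is the one spanned by
$\bar e_1(p)$. Thus $L_\varphi(p)=L_1(p)$ on a dense open subset of $\cU$, and
$L_\varphi=L_1$ for general $\varphi$.

\bigskip
We can now answer Question 1.1.

\head{Theorem 3.3.} {\em Let $n\ge3$, and let $H$ be the family of {\em ACM}
subschemes of codimension $2$ in $\PP^n$ with a given Hilbert function. Assume
that $H$ contains an integral scheme $X$. Let $\delta=\dim H$, let $s$ be the
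least degree of a hypersurface containing $X$, and let
$\sigma=h^0(\omega_X(n+1-s))$. Then there is a member of $H$ passing through
$m$ general points and meeting $q$ general lines if and only if
\[
2m+q\le\delta\qquad\mbox{and}\qquad m\le\delta-\sigma.
\]
This member can be chosen in any given dense open subset of $H$. In particular,
the largest number of general points on an integral member of $H$ is
\[
m(H)=\min\{\lfloor\delta/2\rfloor,\ \delta-\sigma\}.
\]}

\head{Proof.} The conditions are necessary by (2.4). Suppose they hold, and let
$\varphi$ be general. If $\delta-2\mu\le1$, then $\mu=\lfloor\delta/2\rfloor$.
Otherwise (3.1), (3.2) and (2.2) give $\mu=\delta-\sigma$. In either case
$m\le\mu$. So there are points $p_1,\dots,p_m\in U$ for which
$N_0\to\bigoplus\cN_{p_i}$ is surjective. Its kernel $W$ has dimension
$\delta-2m\ge q$.

At a smooth point $y$ of $X_\varphi$, every line $\tau\subseteq\cN_y$ is the
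normal direction of some line $\Lambda\subseteq\PP^n$ through $y$. Given a
nonzero section, we can choose $y$ and $\tau$ so that its value at $y$ is not
in $\tau$. Repeating this $q$ times, we find smooth points $y_j$ and lines
$\Lambda_j$ through them such that $W\to\bigoplus\cN_{y_j}/\tau_j$ is
surjective. Then the natural map
\[
A\oplus\bigoplus_jT_{y_j}\Lambda_j\longrightarrow
\bigoplus_i\cN_{p_i}\oplus\bigoplus_j\cN_{y_j}
\]
is surjective.

Now let the matrix, the points $p_i$, and the pointed lines $(y_j,\Lambda_j)$
all vary. Near our chosen configuration, the conditions $p_i\in X_\varphi$ and
$y_j\in X_\varphi$ are given by $2m+2q$ equations. The map just displayed is
their differential in the directions that fix the $p_i$ and the $\Lambda_j$.
So the projection from this incidence scheme to the space of all
$(p_1,\dots,p_m,\Lambda_1,\dots,\Lambda_q)$ is smooth at our configuration.
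Every neighborhood of the configuration therefore dominates that space, which
proves the theorem.

\bigskip
Following \cite{LP}, we say that $H$ {\em satisfies interpolation} if some
member passes through $\lfloor\delta/2\rfloor$ general points and, when
$\delta$ is odd, also meets a general line. From (3.3) and (2.3) we obtain the
following.

\head{Corollary 3.4.} {\em The family $H$ satisfies interpolation if and only
if $2\sigma\le\delta+1$. This is always the case if its members lie on two
different hypersurfaces of least degree.}

\section{Some Examples}

\head{Example 4.1.} Suppose all entries of $\varphi$ have the same degree $c$.
Then $\dim I_s=t+1\ge2$ and $\delta=t(t+1)(r(c)-2)$, so
\[
m(H)=\binom{t+1}{2}\left(\binom{n+c}{n}-2\right).
\]
For a matrix of linear forms this is $(n-1)\deg X$. Thus a Bordiga surface in
$\PP^4$ passes through $18$ general points, a determinantal surface of degree
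$10$ in $\PP^4$ through $30$, and a Bordiga threefold in $\PP^5$ through $24$.

\head{Example 4.2.} Write $d=\binom{s+1}{2}+\beta$ with $0\le\beta\le s$. Let
$H_d$ be the family with $h$-vector $(1,2,\dots,s,\beta)$, that is, the family
whose general plane section has the Hilbert function of $d$ general points. It
contains smooth connected curves if $n=3$ \cite{GP}, and cones over such curves
if $n>3$. Here $\dim I_s=s+1-\beta$, so $H_d$ satisfies interpolation whenever
$\beta<s$.

If $\beta=s$, then $t=s$, the $a_i$ are $s,s+1,\dots,s+1$, and every $b_j$ is
$s+2$. We find
\[
\delta=s\binom{n+1}{2}+s^2(n-1),\qquad\sigma=s\binom{n+1}{2}-1.
\]
So interpolation fails exactly when $s\binom{n+1}{2}\ge s^2(n-1)+4$, and then
$m(H_d)=s^2(n-1)+1$. In $\PP^3$ and in $\PP^4$ the exceptional degrees are
$d=2$ and $d=5$. In $\PP^5$ they are $d=2,5,9$. For instance, Castelnuovo
surfaces of degree $5$ in $\PP^4$ depend on $32$ parameters, but pass through
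only $13$ general points.

\head{Example 4.3.} For a curve $C\subseteq\PP^3$, duality turns the formula
into
\[
m(H)=\min\left\{\lfloor h^0(\cN_C)/2\rfloor,\ \
h^0(\cN_C)-h^1(\cO_C(s-4))\right\}.
\]
One cannot replace the second term by the dimension $r(s)-1$ of the space of
all surfaces of degree $s$. Let $C$ be linked to a line by a quartic and a
quintic. It has degree $19$ and genus $45$, with $a_i=4,5,7$ and $b_j=8,8$. So
$\delta=78$ and $\sigma=45$, and $m(H)=33$. This is less than both
$\delta/2=39$ and $r(4)-1=34$. The reason is that the quartic surface
containing $C$ must contain a line.

\section{Conclusion}

For integral ACM subschemes of codimension $2$, the only obstruction to
interpolation comes from the hypersurface of least degree, and the number of
general points is independent of the characteristic.

Both hypotheses are needed for our argument. The ACM property enters through
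(1.2) and (1.3), which show that the restricted sections depend only on the
matrix of the hyperplane section. Codimension $2$ enters through (3.1), which
produces a single line field, and through Step~1 of (3.2), where two lines with
a nonzero vector in common must coincide. We have not proved a corresponding
result for determinantal varieties of higher codimension, or for arithmetically
Gorenstein varieties of codimension $3$. It would be interesting to know
whether in those cases too every failure of interpolation is explained by a
larger variety defined by a submatrix.

\end{document}
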